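# Exact Localizability Conditions and a Closed-Form Estimator for Unsynchronized 3D Multipath Localization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Position and orientation error bounds are the standard benchmarks for millimeter-wave (mmWave) localization, but they are informative only if they are finite and the measurements have a single explanation. We determine when this happens for unsynchronized arrays with unknown 3D positions and orientations in an unknown environment. For any network in generic position, the bounds are finite if and only if $5L+2N\ge 7(k-1)$ for every partition into $k$ parts, where $L$ and $N$ count the line-of-sight (LOS) and single-bounce paths between parts. When no link consists of a LOS path alone, we also give the exact condition for generic uniqueness. For a single base station, four generic single-bounce paths, the fewest possible without LOS, determine the user's position, orientation and clock bias through a $4\times4$ eigenvalue problem. One Gauss–Newton step from this solution attains the error bounds at high signal-to-noise ratio.

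## I. Introduction

Large arrays and wide bandwidths allow a mmWave receiver to measure the direction of departure (DOD), direction of arrival (DOA) and time of arrival (TOA) of each propagation path. A single base station (BS) can therefore locate a user equipment (UE), even from reflections at unknown points. Abu-Shaban *et al.* [1] derived the position error bound (PEB) and orientation error bound (OEB) for this problem in 3D, assuming synchronization and two orientation angles. Their bounds invert a Fisher information matrix (FIM). This leaves open when that matrix is invertible, whether a distant state explains the same data, and how to reach the bounds.

Later work gives partial answers for one link. In the plane, each non-line-of-sight (NLOS) path contributes information of rank one [2]. In 3D, Nazari *et al.* [3] recover pose and clock bias from the LOS path and one reflection. Without LOS, Shen and Wymeersch [4] apply the five-point algorithm of computer vision, which needs five paths. More recently, Shen *et al.* [5] obtained a constraint free of the incidence point, valid for LOS and single-bounce paths, and used its local rank to size minimal sets. Their solver searches a grid of orientations for an approximately upright UE.

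For networks, the structure of the FIM is described in [6]. Localizability has been related to graph rigidity for ranges [7] and for pseudoranges [8]. In mechanics, tree-packing conditions characterize the rigidity [9] and global rigidity [10] of bodies joined by generic bars. The molecular theorem of Katoh and Tanigawa [11] treats hinges through the centers of the bodies. None of these results covers paths that pass through the arrays, bounce at unknown points, and couple geometry to clocks.

Our contributions are as follows.

- We write the constraint of each path as one complex linear equation, and show that two states share at most a curve of incidence points and one equal-delay ellipsoid.
- We compute the generic rank of the FIM of every network of LOS and single-bounce paths (Theorem 1).
- We characterize generic uniqueness when no link consists of a LOS path alone (Theorem 2).
- We solve the single-BS problem in closed form from four paths, with no prior on the orientation and no LOS identification (Theorem 3). The solution leads to an efficient estimator and an exact outlier test.

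Section II formulates the problem and Section III analyzes one path. Sections IV and V treat networks and the single BS. Sections VI and VII contain the discussion and conclusions.

## II. Problem Formulation

### A. System Geometry

A *node* is an array with position $p_i\in\mathbb R^3$, orientation $R_i\in SO(3)$ and clock bias $b_i\in\mathbb R$. Times are expressed as lengths. The nodes are grouped into $n$ *platforms*, inside which relative states are known. A platform may be a handset, a vehicle with several arrays, or a set of synchronized BSs.

One platform, the *anchor*, has known states. Every other platform has seven unknowns, namely an element of $SE(3)\times\mathbb R$ that moves its nodes and shifts their clocks.

### B. Channel Model

A path runs from a transmitter $i$ to a receiver $k$ on another platform. An NLOS path has its own unknown incidence point $q$, off the segment $[p_i,p_k]$. Its channel parameters are

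$$u=R_i^{\mathsf T}\frac{q-p_i}{\|q-p_i\|},\qquad v=R_k^{\mathsf T}\frac{p_k-q}{\|p_k-q\|},\qquad \rho=\|q-p_i\|+\|p_k-q\|+b_k-b_i .\tag{1}$$

A LOS path obeys (1) with $q$ in the interior of the segment. Each path is measured in one direction only, so two nodes share at most one LOS path.

We assume that the paths are resolved, so that the equivalent FIM $J$ of all channel parameters is positive definite. As in [1], the FIM of the unknown states and incidence points is $\Upsilon J\Upsilon^{\mathsf T}$, where $\Upsilon^{\mathsf T}$ is the Jacobian of (1). The PEB, OEB and clock bound of all nodes are finite exactly when this matrix is nonsingular. Its null space does not depend on $J$, and hence not on the waveforms or the beamforming.

### C. 3D Localization Problem

**Definition 1.** A *configuration* consists of all node states, with distinct positions, and all incidence points. It is *ambiguous* if a different configuration has the same channel parameters, anchor states and relative states inside platforms. A property is *generic* if it holds outside a semialgebraic set of lower dimension.

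Our goal is to decide from the pattern of paths whether the FIM is generically nonsingular and the configuration generically unambiguous.

We repeatedly use the following *dimension count* [12]. If each member of an $s$-dimensional semialgebraic family confines a parameter to a set of codimension greater than $s$, then a generic parameter is compatible with no member.

## III. Information Carried by a Single Path

### A. Exact Constraint

Let $x=(p,R,b)$ be the state of the receiver relative to the transmitter, and let $j=\sqrt{-1}$. We use the standard spinor description of directions [13]. For $a\in\mathbb R^3$, put

$$\sigma(a)=\begin{bmatrix}a_3&a_1-ja_2\\ a_1+ja_2&-a_3\end{bmatrix}.$$

Let $U\in SU(2)$, unique up to sign, satisfy $U\sigma(a)U^{\mathsf H}=\sigma(Ra)$ for all $a$. Given a path, choose unit vectors $\xi,\eta\in\mathbb C^2$ with $\sigma(u)\xi=\xi$ and $\sigma(v)\eta=\eta$.

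**Proposition 1.** *Every LOS or single-bounce path satisfies*

$$\eta^{\mathsf H}G_x(\rho)\,\xi=0,\qquad G_x(\rho)\triangleq U^{\mathsf H}\big((\rho-b)I-\sigma(p)\big).\tag{2}$$

*Conversely, if (2) holds and $\rho-b>\|p\|$, then exactly one incidence point produces $(u,v,\rho)$.*

*Proof.* See Appendix A. ∎

Equation (2) is linear in the pair $U^{\mathsf H}$, $U^{\mathsf H}(bI+\sigma(p))$. It thus plays the role that the essential matrix plays for cameras [14], but it includes the delay.

### B. Critical Sets

A first-order motion $X=(\omega,t,\beta)\in\mathbb R^7$ of a platform gives a point $y$ the velocity $t+\omega\times y$ and shifts clocks at rate $\beta$. Let $H_e$ be the space of relative motions of the two end platforms of a path $e$ that keep its channel parameters stationary, for a suitable motion of the incidence point.

Write $d=p_k-p_i$, and let $r_y(a)=(a,\,y\times a,\,0)$ be the rotation about the line through $y$ with direction $a$. For a LOS path, $u$ forces the receiver to move along $d$, $v$ forces $\omega\parallel d$, and $\rho$ fixes $\beta$. Hence

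$$H_e=\operatorname{span}\{r_{p_i}(d),\ (0,d,\kappa)\},\qquad \kappa=-\|d\|.\tag{3}$$

Let $K=\operatorname{span}\{(0,d,0),(0,0,1)\}$ be the motions that change only range and clock.

**Proposition 2.** *Fix $x$ with $p\neq0$.*

*(a) Let $x'\ne x$. On each ellipsoid $\rho=\mathrm{const}$, at most two incidence points give channel parameters that $x'$ can also produce. There is at most one exceptional ellipsoid, and it can occur only if $R'=R$ and $p'$ is a positive multiple of $p$.*

*(b) For an NLOS path, $\dim H_e=5$. Given $X\ne0$, the set of incidence points with $X\in H_e$ has dimension at most one if $X\notin K$, and at most two if $X\in K$.*

*Proof.* See Appendix A. ∎

## IV. Localizability of Networks

### A. Finite PEB and OEB

For a partition $P$ of the platforms, let $L(P)$ and $N(P)$ count the LOS and NLOS paths between different parts.

**Theorem 1.** *At a generic configuration, the null space of the FIM has dimension*

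$$\max_P\ \big[\,7(|P|-1)-5L(P)-2N(P)\,\big].\tag{4}$$

*In particular, all bounds are finite if and only if $5L(P)+2N(P)\ge7(|P|-1)$ for every $P$.*

*Proof.* See Appendix B. ∎

Necessity is a count of equations. The content is sufficiency: the constraints are highly structured, yet they have no further dependence.

By the theorem of Tutte and Nash-Williams [15], the condition holds exactly when five copies of each LOS path and two copies of each NLOS path contain seven edge-disjoint spanning trees of the platforms. This can be tested in polynomial time.

### B. Uniqueness

**Theorem 2.** *Suppose that each LOS path, if there are any, is accompanied by an NLOS path with the same transmitter and receiver.*

*(a) If $2N(P)>7(|P|-1)$ for every $P$ with $|P|\ge2$ and $L(P)=0$, then a generic configuration is unambiguous.*

*(b) Otherwise, the ambiguous configurations contain a nonempty open set.*

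*Proof.* See Appendix C. ∎

## V. Closed-Form Localization with a Single BS

### A. The Four-Path Solution

Let $\mathbb H$ be the real span of $SU(2)$, that is, the quaternions. Then $\mathbb C^{2\times2}=\mathbb H\oplus j\mathbb H$ and $j\mathbb H=j\mathbb RI+\sigma(\mathbb R^3)$. Given four paths, proceed as follows.

1. Form the linear maps $\Phi(Z)=(\eta_m^{\mathsf H}Z\xi_m)_{m=1}^4$ and $\mathcal L=\Phi^{-1}\operatorname{diag}(\rho_1,\dots,\rho_4)\,\Phi$ on $\mathbb C^{2\times2}$.
2. For $A\in\mathbb H$, let $S(A)$ be the $\mathbb H$-component of $\mathcal L(A)$. Thus $S$ is a real $4\times4$ matrix.
3. For each real eigenvalue $b$ of $S$, with eigenvector $A\in SU(2)$, write
$$A^{\mathsf H}\mathcal L(A)=(b+j\varepsilon)I+\sigma(p).$$
Call the state given by $p$, $U=A^{\mathsf H}$ and $b$ a *candidate* with *defect* $\varepsilon\in\mathbb R$.
4. Return a candidate with the smallest $|\varepsilon|$.

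**Theorem 3.** *Let the UE have any state with $p\ne0$. Suppose that the paths are either four single-bounce paths, or the LOS path and three single-bounce paths, with generic incidence points. Then $\Phi$ is invertible, the true clock bias is a simple eigenvalue of $S$, and the true state is the only candidate with $\varepsilon=0$. Moreover, the FIM is nonsingular.*

*Proof.* See Appendix D. ∎

Three single-bounce paths never make the FIM nonsingular, since they impose at most six constraints on seven unknowns.

### B. Noise and Outliers

**Proposition 3.** *Suppose that the link has at least four LOS or single-bounce paths, with generic incidence points.*

*(a) Let their parameters $y$ be estimated with $\sqrt{\mathrm{snr}}\,(\hat y-y)\to\mathcal N(0,J_0^{-1})$ in distribution, where $J=\mathrm{snr}\,J_0$ and $J_0$ is known or consistently estimated. Apply steps 1–4 to any four paths, and then take one Gauss–Newton step using all paths. The error, multiplied by $\sqrt{\mathrm{snr}}$, converges to $\mathcal N(0,(\Upsilon J_0\Upsilon^{\mathsf T})^{-1})$. The PEB and OEB are therefore attained asymptotically.*

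*(b) In the noiseless case, add any finite number of spurious paths whose parameters have a joint density given the incidence points. Almost surely, no state satisfies (2) for a quadruple containing a spurious path.*

*Proof.* See Appendix D. ∎

Part (b) covers false alarms and multi-bounce paths through their own random incidence points. They can be removed exactly, even when they outnumber the useful paths.

## VI. Discussion

Cooperation can localize users that no link localizes alone. Take one BS and two UEs whose three links carry 2, 2 and 3 NLOS paths. All bounds are generically finite, although each link separately has a singular FIM. However, an open set of these configurations is ambiguous, so the PEB can be misleading there. With 2, 3 and 3 paths, the solution is generically unique.

In larger networks of single-node platforms, one NLOS path per link gives generic uniqueness on every 7-edge-connected graph, because then $N(P)\ge 7|P|/2$. It does not even give finite bounds on a 6-regular graph with more than seven nodes. With LOS paths only, every 3-edge-connected graph has finite bounds, while a 4-cycle retains one unobservable direction.

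The results assume resolved paths and generic geometry, and they do not bound the size of the PEB near critical configurations. Scatterers shared between paths, as exploited in [16], are outside the model. Theorem 1 allows links that consist of a LOS path alone, but we do not settle uniqueness for networks containing them.

## VII. Conclusions

For generic unsynchronized networks, finiteness of the error bounds is decided by a partition count in which a LOS path is worth five, a single-bounce path two, and a platform costs seven. If no link has only a LOS path, generic uniqueness is decided by the strict count on partitions that cut no LOS path. For one BS, four reflections give the full user state in closed form, and one refinement step attains the bounds at high signal-to-noise ratio.

## Appendix A: Proofs of Propositions 1 and 2

Let $\ell,\ell'$ be the lengths of the two legs of the path, and put $D=\rho-b=\ell+\ell'$. Since $p=\ell u+\ell'Rv$,

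$$DI-\sigma(p)=\ell\,(I-\sigma(u))+\ell'\,(I-\sigma(Rv)).$$

The first term is annihilated by $\xi$ on the right, and the second by $(U\eta)^{\mathsf H}$ on the left. This gives (2).

The map $q\mapsto(u,D)$ is a diffeomorphism from the complement of the segment onto $S^2\times(\|p\|,\infty)$, with inverse

$$q=\frac{D^2-\|p\|^2}{2(D-p\cdot u)}\,u.\tag{5}$$

For $D>\|p\|$ the matrix $G_x$ is invertible, so (2) determines $v$ from $(u,D)$. Proposition 1 follows.

*Normalization.* Choose the array axes, the unit of length and the clock origin so that $x=(e_3,I,0)$. Then $\rho=D$ and $G\triangleq G_x=\operatorname{diag}(D-1,D+1)$. For an NLOS path and any matrix $Z$, the equation $\eta^{\mathsf H}Z\xi=0$ is equivalent to the vanishing of

$$Q[Z]\triangleq\det[G\xi,\,Z\xi]=(D-1)Z_{21}\xi_1^2+B[Z]\,\xi_1\xi_2-(D+1)Z_{12}\xi_2^2,\tag{6}$$

where $B[Z]=(D-1)Z_{22}-(D+1)Z_{11}$. For fixed $D>1$, this quadratic form is zero if and only if $Z\in\mathbb CG$. Otherwise it vanishes for at most two directions $u$.

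*Part (a).* Put $G'=G_{x'}(D)$. An exceptional ellipsoid requires $G'=cG$ and $D-b'>\|p'\|$. Uniqueness of the polar decomposition gives $R'=R$, $p'=|c|p$ and $D-b'=|c|D$. Since $x'\ne x$, we have $|c|\neq1$, and $D$ is determined.

For later use, write
$$U'^{\mathsf H}=\begin{bmatrix}\lambda&\alpha\\-\bar\alpha&\bar\lambda\end{bmatrix},\qquad \sigma(p')=\begin{bmatrix}z&\zeta\\ \bar\zeta&-z\end{bmatrix},\qquad \gamma=\alpha z-\lambda\zeta .$$
Then

$$G'=\begin{bmatrix}\lambda(D-b'-z)-\alpha\bar\zeta&\alpha(D-b')+\gamma\\ -\bar\alpha(D-b')+\bar\gamma&\bar\lambda(D-b'+z)+\bar\alpha\zeta\end{bmatrix}.\tag{7}$$

*Part (b).* Given a motion $X$, exactly one motion of $q$ keeps $(u,\rho)$ fixed. Then $v$ is stationary if and only if $Q[Z_X]=0$, where

$$Z_X=\tfrac j2\sigma(\omega)G-\beta I-\sigma(\dot p)$$

is the variation of $G_x$ and $\dot p=t+\omega\times p$. Multiplying out,

$$(Z_X)_{12}=\alpha_XD+\gamma_X,\quad (Z_X)_{21}=-\bar\alpha_XD+\bar\gamma_X,\quad B[Z_X]=-j\omega_3(D^2-1)+2(\beta+D\dot p_3),\tag{8}$$

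with $\alpha_X=\frac j2(\omega_1-j\omega_2)$ and $\gamma_X=\alpha_X-(\dot p_1-j\dot p_2)$.

For fixed $D>1$, the three quantities in (8) take all values in $\mathbb C^3$. So $X\mapsto Q[Z_X]$ maps onto $\mathbb C$, and $\dim H_e=5$. All three vanish only if $X\in K$ and $\beta+D\dot p_3=0$. For $X\ne0$, this happens for at most one $D$. ∎

## Appendix B: Proof of Theorem 1

Regard the platforms as the vertices and the paths as the directed edges of a multigraph. A *flex* assigns a motion to each platform, modulo a common motion, so that the difference across each path $e$ lies in $H_e$. Flexes correspond bijectively to null vectors of the FIM. A *stress* is a circulation $(w_e)$ with $w_e\in H_e^\perp$, that is, a linear dependence among the constraints. With $L$ and $N$ the total numbers of paths,

$$\dim(\text{flexes})-\dim(\text{stresses})=7(n-1)-5L-2N.\tag{9}$$

Two platforms are *locked* if every flex gives them the same motion. All these notions are rank conditions, so they have constant generic behavior. We prove:

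**(A)** *If a generic network has a nonzero stress, then two of its platforms are locked.*

To see that (A) suffices, merge each class of locked platforms and discard the paths inside classes. The flexes are unchanged and no locked pair remains, so by (A) the merged network has no stress. Then (9) shows that the flex dimension equals the bracket in (4) for this partition. For any other partition, the flexes that are constant on parts show that the bracket is a lower bound. This proves (4).

A stress restricts to a stress of the merged network, so we also obtain:

**(B)** *If some stress is nonzero on a path, then the ends of that path are locked.*

Take a counterexample to (A) that minimizes $n$, then $N$, then $L$. Statement (B) holds for networks with smaller $(n,N)$ in lexicographic order. Deleting paths creates no locked pair. So the graph is connected, and every nonzero stress is nonzero on every path.

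### Step 1: There are no NLOS paths

Suppose that $e$ is an NLOS path. Let $\mathcal M\subset\mathbb R^7$ be the space of relative motions across $e$ produced by flexes of the network without $e$, and put $m=\dim\mathcal M$. This space does not depend on the incidence point $q$ of $e$.

For generic $q$, the stress gives $\mathcal M+H_e\ne\mathbb R^7$, and the absence of locking gives $\mathcal M\cap H_e\ne0$. So the pairs $(q,X)$ with $0\neq X\in\mathcal M\cap H_e$ form a set of dimension at least $3+\max(1,m-1)$.

By Proposition 2(b), the pairs with $X\notin K$ have dimension at most $m+1$, and the others at most $\dim(\mathcal M\cap K)+2$. Hence $\mathcal M=K$.

The space $H$ in (3) meets $K$ in a line. In particular $\mathcal M\not\subset H$, so no LOS path joins the two nodes of $e$. Replace $e$ by such a path. It is stressed because $K+H\ne\mathbb R^7$, and its ends are not locked because $K\cap H\ne0$. This contradicts (B).

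### Step 2: The numbers $\kappa_e$ may be taken generic

The space (3) is cut out by four equations that are rational in the positions and free of $\kappa$, together with

$$\kappa\,d\cdot(t+\omega\times p_i)=\|d\|^2\beta .$$

Every minor of the constraint matrix is therefore affine in each $\kappa_e$, with coefficients rational in the positions. The same holds after appending rows that equate the motions of two platforms.

The $\|d_e\|^2$ are distinct irreducible polynomials, so the products $\prod_{e\in F}\|d_e\|$ over subsets $F$ of paths are linearly independent over the rational functions. Hence a minor vanishes identically for $\kappa_e=-\|d_e\|$ if and only if it does so for independent $\kappa_e$. (Compare the treatment of pseudoranges in [8].)

From now on the $\kappa_e$ are generic, and the directions of the paths are immaterial. We write $w_e=(m_e,f_e,c_e)$, dual to $(\omega,t,\beta)$.

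### Step 3: Platforms of degree two

Deleting one path removes all stresses, so $5(L-1)\le7(n-1)$ and the average degree is below three. A nowhere-zero circulation excludes degree one. Hence a platform of degree two exists. We show that

$$5L\le7(n-1),\ \text{ and } (f_e,c_e)=0\text{ on both paths at every platform of degree two.}\tag{10}$$

The operation used here, splitting off a vertex and moving it onto a neighbor, is borrowed from [11].

Let $V$ be a platform of degree two. Its paths run from $y_1$ to $z_1$ and from $z_2$ to $y_2$, where $z_1,z_2$ are positions of nodes of $V$, possibly the same node. Their direction vectors $d_1,d_2$ are not parallel, so $T=H_1+H_2$ is a direct sum of dimension four. If $y_1,y_2$ were on one platform, $V$ would be locked to it. So they are on different platforms.

Let $\mathcal M$ be the space of relative motions of these two platforms in the network without $V$. The stress and the absence of locking give

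$$\mathcal M+T\ne\mathbb R^7,\qquad \mathcal M\cap T\ne0.\tag{11}$$

Both are upper bounds on $\dim(\mathcal M+T)$. They therefore persist for every four-dimensional limit of $T$ as $z_1,z_2,\kappa_1,\kappa_2$ vary. Put $d=y_2-y_1$ and $H_0=\operatorname{span}\{r_{y_1}(d),(0,d,\kappa_0)\}$.

Suppose that a LOS path with parameter $\kappa_0$ already joins $y_1$ to $y_2$, so that $\mathcal M\subset H_0$. Take $z_1=z_2=z$ off their line, and $\kappa_1+\kappa_2\ne\kappa_0$. Elements of $T$ move $z$ within the plane of the triangle, whereas $r_{y_1}(d)$ moves it out of that plane. Also $(0,d,\kappa_0)\notin T$. Hence $T\cap H_0=0$, contrary to (11). So there is no such path, and we take $\kappa_0$ generic.

Set $z_1=z_2=y_1+\epsilon a$, $\kappa_1=\epsilon\kappa$ and $\kappa_2=\kappa_0$, and let $\epsilon\to0$. Do the same at $y_2$. We find that (11) holds for

$$T_i=H_0\oplus\operatorname{span}\{r_{y_i}(a),\,(0,a,\kappa)\},\qquad i=1,2,$$

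for all $\kappa$ and all $a\nparallel d$. In particular $\mathcal M+H_0\ne\mathbb R^7$. Thus, if we delete $V$ and add the LOS path $y_1y_2$, the new path is stressed. By (B), $\mathcal M\cap H_0=0$.

Let $Y=\mathbb R^7/(\mathcal M+H_0)\neq0$. Define linear maps $\tau,\varrho_1,\varrho_2:\mathbb R^4\to Y$ that send $(a,\kappa)$ to the classes of $(0,a,\kappa)$, $r_{y_1}(a)$ and $r_{y_2}(a)$. The ranges of $\tau$ and $\varrho_i$ together span $Y$. By (11) and continuity, the values of $\tau$ and $\varrho_i$ at any one point are linearly dependent and do not span $Y$. It follows that $\dim Y\ge2$.

We claim that $\tau=0$. If $\tau$ had rank one, $\varrho_i$ would take its values in the range of $\tau$, giving $\dim Y=1$. Suppose that $\tau$ has rank at least two. Pointwise dependence and additivity then give $\varrho_i=\lambda_i\tau$ with real constants $\lambda_i$. Since $r_{y_1}(a)-r_{y_2}(a)=(0,a\times d,0)$,

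$$\tau(a\times d,0)=(\lambda_1-\lambda_2)\,\tau(a,0).$$

Applying this twice to $a\perp d$ gives $\big(\|d\|^2+(\lambda_1-\lambda_2)^2\big)\tau(a,0)=0$. As $\tau(d,\kappa_0)=0$ too, $\tau$ has rank at most one. This contradiction proves the claim.

So $\mathcal M+H_0$ contains the five-dimensional space $\{\omega\parallel d\}$, and it equals this space because $\dim Y\ge2$. Consequently $\dim\mathcal M=3$ and $\dim(\mathcal M+T_1)=6$. By semicontinuity and (11), $\dim(\mathcal M+T)=6$ for generic $T$. We claim that

$$\mathcal M+T=\{\omega\in\operatorname{span}(d_1,d_2)\}.\tag{12}$$

By dimension, it suffices to show that $\mathcal M$ lies in the right side.

- If $z_1$ and $z_2$ are the same node, this follows from $d=d_1+d_2$.
- Otherwise $d,d_1,d_2$ are independent, so $\mathcal M\cap T\subset\{\omega=0\}\cong\mathbb R^4$. By (11), the generic plane spanned by $(d_1,\kappa_1)$ and $(d_2,\kappa_2)$ meets $\mathcal M\cap\{\omega=0\}$ nontrivially. This subspace therefore has dimension three, and it is all of $\mathcal M$.

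On the two paths at $V$, a stress is orthogonal to (12). Hence it has $(f_e,c_e)=0$ there, and it is unique up to scale. Since a nonzero flex exists, (9) gives $5L\le7(n-1)$. This proves (10).

### Step 4: A counting lemma

For a set $F$ of paths, let $\operatorname{rk}F$ be the number of edges in a spanning forest of $F$. Part (a) below is a form of Whiteley's count for parallel redrawings [17].

**Lemma 1.** *Let the positions and the $\kappa_e$ be generic, and group the nodes into platforms in any way, with loops allowed. Let $F$ be a nonempty set of LOS paths.*

*(a) If $F$ carries a nowhere-zero circulation $m_e\in\mathbb R^3$ with $m_e\perp d_e$, then $2|F|\ge3\operatorname{rk}F$. The inequality is strict if $F$ has no cycle as a graph on the nodes.*

*(b) If $F$ carries a nowhere-zero circulation $(f_e,c_e)\in\mathbb R^4$ with $(f_e,c_e)\perp(d_e,\kappa_e)$, then $3|F|>4\operatorname{rk}F$.*

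*Proof.* Choose a minimal support $F_0\subset F$ of such a circulation and contract it. The given circulation restricts to $F\setminus F_0$, and ranks add. By induction we may assume that $F$ is itself minimal, and hence connected.

(a) Consider assignments of vectors in $\mathbb R^3$ to the platforms, modulo constants, whose difference across each $e$ is a multiple $\theta_ed_e$. Ranks are locally constant, so $m$ extends smoothly to nearby positions. Its derivative $\dot m$ is a circulation, so $\sum_e\theta_e\,\dot m_e\cdot d_e=0$. Differentiating $m_e\cdot d_e=0$ then gives

$$\sum_e\theta_e\,m_e\cdot\dot d_e=0\quad\text{for all node velocities.}$$

Thus $(\theta_em_e)$ is a circulation on the nodes, and so also on the platforms. By minimality, $\theta_e$ is constant. The space of assignments therefore has dimension at most one, and dimension zero if there is no cycle on the nodes. By rank–nullity, this dimension is at least $3\operatorname{rk}F-2|F|+1$.

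(b) Use assignments in $\mathbb R^4$ with differences $\theta_e(d_e,\kappa_e)$, and vary the $\kappa_e$ as well. The same computation shows that $\theta_ec_e=0$ and that $(\theta_ef_e)$ is a circulation. So $\theta_e$ is again constant.

If it is always zero, rank–nullity gives $3|F|\ge4\operatorname{rk}F+1$. Otherwise every $c_e$ vanishes and (a) applies to $f$. Then $2|F|\ge3\operatorname{rk}F$, which implies the claim. ∎

### Step 5: The contradiction

Fix a nonzero stress. Let $F$ be the set of paths with $(f_e,c_e)\ne0$, and let $F'$ be the rest. On $F'$ we have $0\ne m_e\perp d_e$. If $F$ is empty, Lemma 1(a) gives $2L\ge3(n-1)$, contrary to (10).

Otherwise, suppose that $F$ meets $n_1$ platforms, called *inner*, and forms $C$ components on them. Let $n_2=n-n_1$. Apply Lemma 1(b) to each component, and Lemma 1(a) to $F'$ after contracting the components. This gives

$$3|F|\ge4n_1-3C,\qquad 2|F'|\ge3(n_2+C-1).\tag{13}$$

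Split $F'$ into *pieces*, putting two paths in the same piece whenever they share a non-inner platform. Suppose that piece $s$ has $\ell_s$ paths and meets $\nu_s$ non-inner and $h_s\geq1$ inner platforms.

After all inner platforms are merged into one, $m$ restricts to a circulation on each piece, so $2\ell_s\ge3\nu_s$. Connectivity gives $\ell_s\ge\nu_s+h_s-1$. If equality holds here, the piece is a tree and the previous inequality is strict. In both cases $3\ell_s\ge4\nu_s+h_s$.

Next, each inner platform meets at least two paths of $F$. If it meets exactly two, then by (10) it also meets a piece. With $h=\sum_sh_s$, we obtain

$$3|F'|\ge4n_2+h,\qquad 2|F|+h\ge3n_1.\tag{14}$$

Adding the four inequalities in (13) and (14) gives $5L\ge7n-3$, contrary to (10). This proves (A), and with it Theorem 1. ∎

## Appendix C: Proof of Theorem 2

We first recover the known fact [3], [4] that a LOS path and one generic NLOS path determine a relative state. In the notation of (7), the LOS path forces $\alpha=\zeta=0$, $z>0$ and $z+b'=1$. For an NLOS path with $\xi_1\xi_2\ne0$, (6) then gives $\bar\lambda(D-1+2z)=\lambda(D+1)$. Hence $z=1$ and $\lambda=\pm1$, so $x'=x$.

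We may therefore merge platforms joined by LOS paths and assume $L=0$. Incidence points of paths inside a merged platform simply move with it.

### Part (a)

Fix the node states. An alternative explanation applies some $g_V\in SE(3)\times\mathbb R$ to each platform $V$, with the identity on the anchor. Give a path

- type 0 if its relative state is unchanged;
- type 1 if its relative state changes, but $R'=R$ and $p'$ is a positive multiple of $p$;
- type 2 otherwise.

Fix the pattern of types. Let $P$ be the partition into components of the type-0 paths, and $P'$ the partition into components of the paths of type 0 or 1. If $|P|=1$, the configuration is unchanged, so assume $|P|\ge2$.

Extend a spanning forest of the type-0 paths by type-1 paths. This shows that the $g$ with the given pattern form a set of dimension at most $7(|P'|-1)+2(|P|-|P'|)$.

By Proposition 2(a), a path of type $i$ confines its incidence point to codimension at least $i$. The total codimension is therefore at least

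$$N(P)+N(P')>\tfrac72(|P|-1)+\tfrac72(|P'|-1)\ge7(|P'|-1)+2(|P|-|P'|).$$

There are finitely many patterns, so the dimension count proves (a).

### Part (b)

We need to know that the incidence points shared by two states are not special for the FIM.

**Lemma 2.** *Fix $x$ and let $x'$ be generic. Let $X_1,X_2$ be motions, and put $Q_i=Q[Z_{X_i}]$. If $\Im(Q_1\bar Q_2)$ vanishes at all zeros of $Q'=Q[G']$ with $D$ large, then it vanishes identically.*

*Proof.* Let $\Delta(D)=B[G']^2+4(D^2-1)G'_{12}G'_{21}$ be the discriminant of $Q'$. By (7), its $D^4$ coefficient is real. For generic $x'$:

1. $b'\,\Re(\gamma\bar\alpha)\ne0$;
2. $\Delta$ has four simple roots;
3. $\Delta(1)=B[G'](1)^2$ is not real.

Indeed, each condition is the nonvanishing of a polynomial on the connected analytic manifold $SU(2)\times\mathbb R^4$, so one example for each suffices. Take $\lambda=0$ and $\alpha=1$. The values $\zeta=0$, $z=3$, $b'=1$ satisfy the first two conditions, and $\zeta=1+j$ satisfies the third.

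It follows that $\Delta$ is not a square and that its roots are not closed under conjugation. We first show that

$$a_1Q_1+a_2Q_2=\mu\,Q'\tag{15}$$

for coprime real polynomials $a_1(D),a_2(D)$ and some $\mu\in\mathbb C(D)$.

Evaluate $Q_1$ and $Q_2$ at a root of $Q'$ in the field $\mathbb C(D)(\sqrt\Delta)$. If $Q_2$ vanishes there, take $(a_1,a_2)=(0,1)$. Otherwise write $Q_1/Q_2=\phi_0+\phi_1\sqrt\Delta$ with $\phi_0,\phi_1\in\mathbb C(D)$.

By hypothesis, both values $\phi_0\pm\phi_1\sqrt\Delta$ are real for large real $D$. So $\phi_0$ and $\phi_1^2\Delta$ are real rational functions. If $\phi_1\ne0$, the roots of $\Delta$ are the points of odd order of $\phi_1^2\Delta$, and so are closed under conjugation. Hence $\phi_1=0$, and we write $\phi_0=-a_2/a_1$. In both cases (15) follows, since $Q'$ is irreducible over $\mathbb C(D)$.

Put $X=a_1X_1+a_2X_2$ and $W=\operatorname{span}_{\mathbb R}(a_1,a_2)$. Every real coordinate of $X$ is a polynomial in $W$. Write $\mu=\mu_1+j\mu_2$ with $\mu_1,\mu_2$ real rational functions. Comparing the outer coefficients in (15) by means of (7) and (8) gives

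$$\frac{\gamma_X}{\alpha}=\frac\gamma\alpha\,\mu_1+j(D-b')\mu_2,\qquad D\,\frac{\alpha_X}{\alpha}=(D-b')\mu_1+j\frac\gamma\alpha\,\mu_2 .$$

Take real and imaginary parts and use $\Re(\gamma/\alpha)\ne0$. Then $\mu_1$ and $(D-b')\mu_2$ lie in $W$, while $\mu_2$ and $(D-b')\mu_1$ lie in $DW$. As $b'\ne0$, also $\mu_1\in DW$.

So $\mu_i=D\psi_i$, where $\psi_1$, $D\psi_1$, $\psi_2$ and $D(D-b')\psi_2$ all lie in $W$. The space $W$ has dimension at most two and no common factor. Therefore:

- if $\psi_1\ne0$, it is constant and $W=\operatorname{span}(1,D)$;
- if $\psi_2\ne0$, it is constant and $W=\operatorname{span}(1,D(D-b'))$.

These cases exclude each other, so $\mu$ is $D$ times a real or purely imaginary constant. By (8), the middle coefficient on the left of (15) is real at $D=1$. Hence $\mu(1)^2\Delta(1)$ is real, and condition 3 forces $\mu=0$. Now (15) shows that $Q_1$ and $Q_2$ are dependent over $\mathbb R$ at every point. ∎

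If some partition has $2N(P)<7(|P|-1)$, then Theorem 1 and the constant rank theorem show that a generic configuration has a continuum of explanations.

Otherwise, some $P$ with $|P|\ge2$ gives equality. Merge its parts into platforms. The real and imaginary parts of the equations $Q[Z_X]=0$ now form a square system. By Theorem 1, it is nonsingular at a generic configuration.

Fix such a configuration, and choose generic elements $g_V$, with the identity on the anchor. They define a generic alternative relative state $x'$ on each path.

Consider one path $e$. The equations of the other paths have a two-dimensional solution space, and a basis of it gives relative motions $X_1,X_2$ across $e$. The whole system is nonsingular exactly when $\Im(Q_1\bar Q_2)\ne0$ at the incidence point of $e$. By Lemma 2, we can move that point to a zero of $Q'$ with $D$ large while keeping the system nonsingular. Do this for each path in turn.

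By Proposition 1, the resulting configuration $\mathcal C$ has the same channel parameters as a different configuration $\mathcal C'$, whose states are displaced by $g$. The map that records the channel parameters, anchor states and relative states inside platforms is a local diffeomorphism at $\mathcal C$. Every configuration near $\mathcal C'$ therefore has a second explanation near $\mathcal C$. ∎

## Appendix D: Proofs of Theorem 3 and Proposition 3

### Theorem 3

The construction is covariant under the normalization of Appendix A, which we adopt. The LOS path then has $D=1$ and $\xi=\eta=(1,0)^{\mathsf T}$.

We show that no member $Z(D)$ of the three families below satisfies $\eta_m^{\mathsf H}Z(D_m)\xi_m=0$ for all four paths. For each member, $Z(D)\in\mathbb CG(D)$ holds for at most finitely many $D>1$. Call the member *exceptional* if it holds for some such $D$.

By (6), a non-exceptional member confines each incidence point to codimension two, and an exceptional one to codimension one. By the dimension count, it suffices to check that

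- the family has dimension at most seven;
- the members satisfying the LOS equation $Z_{11}(1)=0$ have dimension at most five;
- the exceptional members have dimension at most two.

*1) Invertibility.* Take nonzero constant matrices $Z$, up to complex scale. The three dimensions are 6, 4 and 1. Hence $\Phi$ is invertible.

With $A=U^{\mathsf H}$, the four equations (2) now read $\mathcal L(A)=A(bI+\sigma(p))$. Since $A\sigma(p)\in j\mathbb H$, their solutions are exactly the candidates with $\varepsilon=0$. In particular, the true state is such a candidate.

*2) Simplicity.* Take the matrices $Z_X$ with $X\neq0$, up to real scale, but allow $\beta$ to be complex. Formula (8) remains valid, and the family has dimension 7. The LOS equation is $\beta=-\dot p_3$, which leaves dimension 5. Exceptional members have $\alpha_X=\gamma_X=0$ and $2\beta=j\omega_3(D^2-1)-2D\dot p_3$ for some $D$, which gives dimension 2.

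So no such $X$ satisfies all four equations. Taking $\beta$ real shows that the FIM is nonsingular.

We have $S(I)=0$. If this eigenvalue were not simple, there would be a nonzero $\dot A=\frac j2\sigma(\omega)$ with $S(\dot A)\in\mathbb RI$. Then $\mathcal L(\dot A)=\dot A\sigma(e_3)+\beta I+\sigma(\dot p)$ for some $\beta\in\mathbb C$ and $\dot p\in\mathbb R^3$. This says that $Z_X$ satisfies all four equations, which we have excluded.

*3) Uniqueness.* Take the matrices $G'$ of all states $x'\ne x$, physically feasible or not. The coefficients of $Q[G']$ are polynomials in $D$, and they are not all zero by Proposition 2(a) applied for large $D$. So there are finitely many exceptional values of $D$.

The family has dimension 7. By (7), the LOS equation determines $\zeta$ when $\alpha\ne0$. The states with $\alpha=0$ that satisfy it have dimension 4. So the LOS equation leaves dimension at most 5.

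Suppose that $G'=cG$ with $c\ne0$. The Hermitian matrix $(D-b')I-\sigma(p')$ has square $|c|^2G^2$, which is diagonal with distinct entries, so it is itself diagonal. Hence $p'\parallel e_3$, $\alpha=0$ and $\lambda^4=1$. These states form a set of dimension two.

It remains to treat $c=0$, which means $p'=0$ and $D=b'$. States with $p'=0$ form a set of dimension four, and $D=b'$ is their only exceptional value. Generic delays are distinct, so at most one path has this delay. The incidence points are then confined to codimension at least $1+2+2>4$, and these states are excluded as well. ∎

### Proposition 3

(a) Near the noiseless data, the candidates are bounded. As the noise tends to zero, every limit of candidates is a noiseless candidate with the limiting defect. The simple eigenvalue yields a candidate that depends smoothly on the data and whose defect tends to zero. By Theorem 3, it is selected with probability tending to one, and its error is $O_P(\mathrm{snr}^{-1/2})$.

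Declare a path to be LOS if $\rho-b-\|p\|<\mathrm{snr}^{-1/4}$ at this estimate. The labels are correct with probability tending to one. Formula (5) gives the incidence points of the other paths, also with error $O_P(\mathrm{snr}^{-1/2})$.

Let $\hat\varphi_0$ be this initial estimate of the state and incidence points $\varphi$. With $\Upsilon$ evaluated at $\hat\varphi_0$, the Gauss–Newton step in local coordinates is

$$\hat\varphi=\hat\varphi_0+(\Upsilon J_0\Upsilon^{\mathsf T})^{-1}\Upsilon J_0\,\big(\hat y-y(\hat\varphi_0)\big).$$

A Taylor expansion gives

$$\hat\varphi-\varphi=(\Upsilon J_0\Upsilon^{\mathsf T})^{-1}\Upsilon J_0(\hat y-y)+o_P(\mathrm{snr}^{-1/2}),$$

which is the claim. This is the classical one-step argument [18].

(b) For any state $x'$, equation (2) confines the five parameters of a spurious path to codimension two, except at a delay where $G_{x'}$ vanishes. Such a delay requires $p'=0$ and $\rho=b'$, and contributes a set of codimension one.

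A spurious path thus obeys the same bounds as a genuine one in part 3) above, and that count excludes every $x'\ne x$. The true state is almost surely inconsistent with each spurious path. ∎
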